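\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\otyp}{\mathsf{o}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\gar}{\mathsf{gar}}
\newcommand{\rew}{\longrightarrow}
\newcommand{\all}[1]{{\bullet}\langle#1\rangle}
\newcommand{\some}[1]{{\oplus}\langle#1\rangle}
\newcommand{\either}[1]{{\circ}\langle#1\rangle}

\title{Higher-Order Nonemptiness Step by Step:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Parys (2020): a higher-order grammar of order $n$ can be turned into a grammar of order $n-1$, at most exponentially larger, whose language is nonempty exactly when the original language is. We keep his transformation and replace its correctness proof. The original proof passes through an auxiliary calculus with explicit substitutions, which has to be compared with both grammars. Ours is a direct induction on derivations. It rests on the elementary fact that a closed argument of ground type matters only through the nonemptiness of its language. The proof is self-contained, and the complexity analysis needs no normal form for the rules.
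\end{abstract}

\section{Introduction}

In a higher-order grammar~\cite{Damm}, nonterminals are simply typed functions, whose arguments may be trees or other functions. Deciding whether such a grammar generates at least one finite tree is a basic task in the verification of functional programs. For grammars of order $n$ the problem is $n$\textsf{-EXPTIME}-complete~\cite{KO}. It can be solved with game semantics~\cite{Ong}, finite models~\cite{Aehlig,SW}, or intersection types~\cite{Kobayashi}. Parys~\cite{Parys20} found a particularly simple algorithm: he lowers the order by one at an exponential cost in size, and repeats this until the order is $0$.

The correctness proof in~\cite{Parys20} is much longer than the transformation itself. The obstacle is that the two grammars do not run in parallel. The old one substitutes arbitrary terms for ground parameters, whereas the new one substitutes constants and checks the actual arguments separately. To align them, Parys introduces terms with explicit substitutions, a second reduction relation, and a second notion of convergence. He then proves four simulations, going between this calculus and each of the two grammars. Altogether this takes thirteen lemmata and three appendices.

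We show that the two grammars need not be aligned. A convergent term (one with a nonempty language) stays convergent when closed ground subterms are replaced by terms that are at least as convergent. This fact, used in the new grammar, gives one implication. The same fact, used in the old grammar, gives the other. The whole correctness proof consists of three lemmata of a few lines each and one induction per implication, all about ordinary terms. We also prove the size bound in full, including the case of large types, which is left implicit in~\cite{Parys20}.

The transformation, the intuition behind it, and the fact that it commutes with substitution (Lemma~\ref{lem:subst}) are due to Parys. The replacement property (Lemma~\ref{lem:replace}) is standard; it is an easy ground-type relative of Milner's context lemma~\cite{Milner}. Our contribution is the observation that these suffice, that is, the proof of Lemma~\ref{lem:main}.

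Parys adapted both the transformation and the method of explicit substitutions from a translation of word grammars into tree grammars by Asada and Kobayashi~\cite{AK20}. Earlier order-lowering translations were directed by type systems~\cite{AK16,CPSW}. His later extension to parity conditions~\cite{Parys21} again uses explicit substitutions, and we know of no published proof for his transformation that avoids them. One could also argue denotationally, combining the adequacy of a fixed-point model with a logical relation, as Asada, Katsura, and Kobayashi~\cite{AKK} do for an order-raising translation. The proof below needs neither ingredient.

\section{Preliminaries}

We work in the setting of~\cite{Parys20}. \emph{Types} are given by $\alpha::=\otyp\mid\alpha\to\alpha$, and $\alpha^\ell\to\beta$ stands for $\alpha\to\dots\to\alpha\to\beta$ with $\ell$ copies of $\alpha$. The \emph{arity} of $\alpha_1\to\dots\to\alpha_k\to\otyp$ is $k$. The \emph{order} is given by $\ord(\otyp)=0$ and $\ord(\alpha\to\beta)=\max(\ord(\alpha)+1,\ord(\beta))$.

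\emph{Terms} are built from typed nonterminals and typed variables by well-typed application $K\,L$ and by two \emph{constructors}, $\all{K_1,\dots,K_k}$ and $\some{K_1,\dots,K_k}$. Here $k\geq0$, and the terms $K_i$ and the result have type $\otyp$. We abbreviate $\all{}$ to $\bullet$ and $\some{}$ to $\Omega$. A term inherits the order of its type. It is \emph{ground} if its type is $\otyp$, and \emph{closed} if it contains no variables. We write $\vec K$ for a list of terms and $M[\vec K/\vec y]$ for simultaneous, type-respecting substitution. There are no binders.

A \emph{grammar} $\Gg$ consists of finitely many nonterminals, among them a ground starting nonterminal $X_0$, and of one rule $X\,\vec y\to R$ for each nonterminal $X$. Both sides of a rule are ground, the \emph{parameters} $\vec y$ are distinct variables, and $R$ contains no other variables. The order of $\Gg$ is the largest order of a nonterminal. Ground terms \emph{reduce} to sets of ground terms:
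\begin{align*}
X\,\vec K&\rew\{R[\vec K/\vec y]\}&&\text{for the rule }X\,\vec y\to R,\\
\all{K_1,\dots,K_k}&\rew\{K_1,\dots,K_k\},\\
\some{K_1,\dots,K_k}&\rew\{K_i\}&&\text{for }1\leq i\leq k.
\end{align*}
A \emph{derivation} of $M$ is a finite tree with root labeled by $M$, in which the label of every node reduces to the set of labels of its children. A term \emph{converges} if it has a derivation; thus $\bullet$ converges and $\Omega$ does not. The grammar converges if $X_0$ does. When $\bullet$ is read as a tree node and $\oplus$ as a nondeterministic choice, this says that the generated language is nonempty.

The \emph{size} $|M|$ of a term is the number of nodes in its syntax tree, where every application $K\,L$ is a binary node. A rule with $m$ parameters and right side $R$ has size $m+|R|$, and $|\Gg|$ is the total size of the rules. Types are not counted.

\section{Transformation}

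Our goal is the following theorem. It is Theorem~3.1 of~\cite{Parys20}, with the running time and the polynomial in the exponent made explicit.

\begin{theorem}\label{thm:main}
Let $n\geq1$. From every grammar $\Gg$ of order $n$ one can compute, in exponential time, a grammar $\Gg'$ of order $n-1$ such that $\Gg'$ converges if and only if $\Gg$ converges, and $|\Gg'|\leq2^{|\Gg|^2+2|\Gg|}$.
\end{theorem}

\paragraph{Intuitions.}
Think of $\BB=\{\Omega,\bullet\}$ as the set of truth values. A term $K$ of type $\otyp\to\otyp$ acts on convergence as a monotone Boolean function, and every such function satisfies the Boole--Shannon expansion $f(x)=f(0)\vee(f(1)\wedge x)$. We therefore represent $K$ by its truth table, a pair of ground terms $K^\Omega,K^\bullet$, and we represent application by this expansion. A function that used to receive $K$ now receives the entries of the table, so its order drops. For instance, the order-$2$ rule $T\,f\,z\to f\,z$, with $z$ ground, becomes two order-$1$ rules:
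\[
T^b\,f^\Omega\,f^\bullet\to\some{f^\Omega,\all{f^\bullet,b}}\qquad(b\in\BB).
\]

\paragraph{Formal definition.}
Write a type as $\alpha=\alpha_1\to\dots\to\alpha_k\to\otyp^\ell\to\otyp$ with $\ell$ as large as possible, so that $k=0$ or $\alpha_k\neq\otyp$. Its \emph{ground arity} is $\gar(\alpha)=\ell$, and we put
\[
\alpha^\dag=(\alpha_1^\dag)^{2^{\gar(\alpha_1)}}\to\dots\to(\alpha_k^\dag)^{2^{\gar(\alpha_k)}}\to\otyp.
\]
By induction, $\ord(\alpha^\dag)=\max(0,\ord(\alpha)-1)$.

For a term $M$ of type $\alpha$ and a word $w\in\BB^{\gar(\alpha)}$ we define a term $M^w$ of type $\alpha^\dag$. We write $M^\dag$ for the list of all the terms $M^w$, in the lexicographic order of the words $w$. For ground $M$ this list is a single term. For a list $\vec K$, we write $\vec K^\dag$ for the concatenation of the lists $K_i^\dag$. The definition has four clauses:
\begin{enumerate}
\item[(T1)] if $M$ is a nonterminal or a variable, then $M^w$ is a new nonterminal or variable, respectively, distinct for distinct pairs $(M,w)$;
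\item[(T2)] $(\either{K_1,\dots,K_k})^\dag=\either{K_1^\dag,\dots,K_k^\dag}$ for ${\circ}\in\{\bullet,\oplus\}$;
\item[(T3)] $(K\,L)^w=\some{K^{\Omega w},\all{K^{\bullet w},L^\dag}}$ if $\ord(K)=1$;
\item[(T4)] $(K\,L)^w=K^w\,L^\dag$ if $\ord(K)\geq2$, where $K^w$ is applied to all members of $L^\dag$ in turn.
\end{enumerate}
These terms are well typed. In (T3), $L$ is ground, the ground arity of $K$ exceeds that of $K\,L$ by one, and all terms on the right are ground. In (T4), $K$ has a type $\beta\to\alpha$ with $\gar(\beta\to\alpha)=\gar(\alpha)$ and $(\beta\to\alpha)^\dag=(\beta^\dag)^{2^{\gar(\beta)}}\to\alpha^\dag$.

A word $w\in\BB^\ell$ is itself a list of closed ground terms, and $w^\dag=w$. Write each rule of $\Gg$ as $X\,\vec y\,\vec z\to R$, where the length $\ell$ of $\vec z$ is the ground arity of $X$. The grammar $\Gg^\dag$ has the starting nonterminal $X_0^\dag$ and the rules
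\[
X^w\,\vec y^{\,\dag}\to(R[w/\vec z])^\dag\qquad(w\in\BB^\ell).
\]
Its order is $\max(0,\ord(\Gg)-1)$. Up to notation, this is the grammar constructed in~\cite{Parys20}.

\section{Complexity}

Let $A_\Gg$ be the largest arity of a type occurring within the type of a nonterminal of $\Gg$ (the whole type included). It bounds the arities of the types of all subterms of the rules.

\begin{lemma}\label{lem:size}
If $a\geq\max(1,A_\Gg)$, then $|\Gg^\dag|\leq2^{a(|\Gg|+1)}\cdot|\Gg|$.
\end{lemma}

\begin{proof}
Let $c=2^a$. Each of (T2)--(T4) creates at most $c$ nodes and uses at most $c$ translations of each immediate subterm. Leaves are translated to leaves. By induction, $|M^w|\leq c^h|M|$ whenever the syntax tree of $M$ has height at most $h$. Hence a rule with $m$ parameters and right side $R$ yields at most $c$ rules, each of size at most $cm+c^{|\Gg|}|R|\leq c^{|\Gg|}(m+|R|)$.
\end{proof}

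Since types do not count towards $|\Gg|$, the number $A_\Gg$ is not bounded in terms of $|\Gg|$: an unused parameter may have type $\otyp^m\to\otyp$ for any $m$. We remove the unused parts of types, as simple type inference would.

\begin{lemma}\label{lem:retype}
The types in a grammar $\Gg$ can be changed, in polynomial time, so that $A_\Gg\leq|\Gg|$. This preserves size and convergence, and does not increase the order.
\end{lemma}

\begin{proof}
Let $S$ be the set of types of those $K$ for which an application $K\,L$ occurs on either side of a rule. Then $|S|\leq|\Gg|$. Put $\bar\alpha=\bar\beta\to\bar\gamma$ if $\alpha=(\beta\to\gamma)\in S$, and $\bar\alpha=\otyp$ if $\alpha\notin S$. Change the type $\alpha$ of every nonterminal and variable to $\bar\alpha$. By induction, a subterm of a rule that had type $\alpha$ now has type $\bar\alpha$, so the rules remain well typed. Size and reductions do not depend on types, and $\ord(\bar\alpha)\leq\ord(\alpha)$. Finally, every type occurring within $\bar\alpha$ has the form $\bar\beta$. If $\bar\beta$ has arity $m$, then deleting the first $0,1,\dots,m-1$ arguments of $\beta$ gives $m$ distinct members of $S$, so $m\leq|\Gg|$.
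\end{proof}

To obtain $\Gg'$, we apply Lemma~\ref{lem:retype} and then form $\Gg^\dag$. If the order has fallen below $n-1$, we add an unused nonterminal $Y$ of order $n-1$ with the rule $Y\,y\to\Omega$. For $g=|\Gg|$, Lemma~\ref{lem:size} gives
\[
|\Gg'|\leq g\cdot2^{g^2+g}+2\leq2^{g^2+2g}.
\]
Clauses (T1)--(T4) produce the rules in time polynomial in their size. The types can be written out in exponential time as well, since $A_{\Gg^\dag}\leq A_\Gg2^{A_\Gg}$, and a type of order at most $n$ with all arities at most $b$ contains at most $(b+1)^n$ occurrences of $\otyp$. This proves all of Theorem~\ref{thm:main} except the claim about convergence.

\begin{remark}
Beyond the theorem, Parys shows that the resulting algorithm is linear in $|\Gg|$ when $n$ and $A_\Gg$ are fixed. For this he first splits the rules into shallow ones. It suffices instead to store right sides as directed acyclic graphs. Let $\|\Gg\|$ count nodes, edges, and parameters, so that initially $\|\Gg\|\leq2|\Gg|$, and let $c=2^{A_\Gg}$. Each rule has at most $c$ copies. In each copy, a constructor node is translated once, and any other node has at most $c$ translations, each adding $O(c)$ nodes and edges. Thus $\|\Gg^\dag\|=O(c^3\|\Gg\|)$, while $A_{\Gg^\dag}\leq cA_\Gg$. After $n$ rounds we have a grammar of order $0$, that is, an and/or graph, whose convergent nodes are found by the usual linear-time propagation. The total time is $|\Gg|$ times a factor $n$-fold exponential in $A_\Gg$.
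\end{remark}

\section{Correctness}

It remains to show that $\Gg$ converges if and only if $\Gg^\dag$ does. The first lemma holds in every grammar; we shall use it in both $\Gg$ and $\Gg^\dag$.

\begin{lemma}\label{lem:replace}
Let $N$ be a ground term whose variables are among the ground variables $\vec z$. Let $\vec P,\vec Q$ be lists of closed ground terms such that, for each $i$, if $P_i$ converges then so does $Q_i$. If $N[\vec P/\vec z]$ converges, then so does $N[\vec Q/\vec z]$.
\end{lemma}

\begin{proof}
We use induction on the derivation of $N[\vec P/\vec z]$, for all $N$ at once. If $N=z_i$, the claim is the assumption. Otherwise $N$ starts with a constructor or a nonterminal, because a ground variable takes no arguments. The first step of the derivation is then an instance of a reduction $N\rew\Nn$: it leads to $\{N'[\vec P/\vec z]\mid N'\in\Nn\}$. By the induction hypothesis all terms in $\{N'[\vec Q/\vec z]\mid N'\in\Nn\}$ converge, and $N[\vec Q/\vec z]$ reduces to this set.
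\end{proof}

The next two lemmata are read off the definition of the transformation.

\begin{lemma}\label{lem:subst}
$(M[\vec K/\vec y])^w=M^w[\vec K^\dag/\vec y^{\,\dag}]$.
\end{lemma}

\begin{proof}
We use induction on $M$. For $M=y_i$ both sides equal $K_i^w$, and for any other variable or nonterminal both equal $M^w$. Otherwise the same clause among (T2)--(T4) applies to $M$ and to $M[\vec K/\vec y]$, since substitution preserves types, and we apply the induction hypothesis to the immediate subterms.
\end{proof}

\begin{lemma}\label{lem:unfold}
Let $H$ be a closed term of type $\otyp^\ell\to\otyp$, and let $L_1,\dots,L_\ell$ be closed ground terms. Then $(H\,\vec L)^\dag$ converges if and only if there is $w\in\BB^\ell$ such that $H^w$ and all $L_i^\dag$ with $w_i=\bullet$ converge. Moreover, every derivation of $(H\,\vec L)^\dag$ contains, for some $w$, a derivation of $H^w$ as a subtree, and derivations of these $L_i^\dag$ as proper subtrees.
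\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. For $\ell\geq1$, apply the induction hypothesis to the term $H\,L_1$ and the arguments $L_2,\dots,L_\ell$. For $v\in\BB^{\ell-1}$, a derivation of
\[
(H\,L_1)^v=\some{H^{\Omega v},\all{H^{\bullet v},L_1^\dag}}
\]
properly contains, and can be assembled from, either a derivation of $H^{\Omega v}$ or derivations of both $H^{\bullet v}$ and $L_1^\dag$. These two options correspond to $w=\Omega v$ and $w={\bullet}v$.
\end{proof}

We can now compare the two grammars. The statement covers all closed ground terms, whether or not they are reachable from $X_0$. This matters, because the proof passes to terms in which arguments have been replaced by truth values.

\begin{lemma}\label{lem:main}
A closed ground term $M$ converges in $\Gg$ if and only if $M^\dag$ converges in $\Gg^\dag$.
\end{lemma}

\begin{proof}
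Each implication is proved, for all $M$ at once, by induction on the size of the given derivation. If $M$ starts with a constructor, then by (T2) the reductions of $M^\dag$ are exactly the translations of the reductions of $M$, and the induction hypothesis applies in either direction.

Otherwise $M=X\,\vec K\,\vec L$, where the length $\ell$ of $\vec L$ is the ground arity of the nonterminal $X$. Let $X\,\vec y\,\vec z\to R$ be its rule, and put $H=X\,\vec K$ and $N=R[\vec K/\vec y]$. The list $\vec K$ is empty or ends with a non-ground term, so (T4) gives $H^w=X^w\,\vec K^\dag$ for every $w\in\BB^\ell$. This term reduces to $(R[w/\vec z])^\dag[\vec K^\dag/\vec y^{\,\dag}]$, which equals $(N[w/\vec z])^\dag$ by Lemma~\ref{lem:subst}. Thus the only reductions of $M$ and of $H^w$ are
\begin{equation}\label{eq:steps}
M\rew\{N[\vec L/\vec z]\}\quad\text{in }\Gg,
\qquad\qquad
H^w\rew\{(N[w/\vec z])^\dag\}\quad\text{in }\Gg^\dag.
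\end{equation}

Suppose that we have a derivation of $M$. By \eqref{eq:steps}, the induction hypothesis, and Lemma~\ref{lem:subst}, the term $(N[\vec L/\vec z])^\dag=N^\dag[\vec L^\dag/\vec z^{\,\dag}]$ converges. Let $w_i=\bullet$ if $L_i^\dag$ converges, and $w_i=\Omega$ otherwise. By Lemma~\ref{lem:replace} in $\Gg^\dag$, the term $N^\dag[w/\vec z^{\,\dag}]=(N[w/\vec z])^\dag$ converges too. Hence $H^w$ converges by \eqref{eq:steps}, and $M^\dag$ converges by Lemma~\ref{lem:unfold}.

Conversely, suppose that we have a derivation of $M^\dag$. By Lemma~\ref{lem:unfold} and \eqref{eq:steps}, for some $w$ it contains strictly smaller derivations of $(N[w/\vec z])^\dag$ and of all $L_i^\dag$ with $w_i=\bullet$. By the induction hypothesis, $N[w/\vec z]$ and all $L_i$ with $w_i=\bullet$ converge in $\Gg$. Since $\Omega$ does not converge, $L_i$ converges whenever $w_i$ does. By Lemma~\ref{lem:replace} in $\Gg$, the term $N[\vec L/\vec z]$ converges. Hence $M$ converges by \eqref{eq:steps}.
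\end{proof}

Taking $M=X_0$ completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

The correctness of Parys's order reduction follows from the monotonicity of convergence in closed ground subterms, applied once in each grammar. Since the transformation is unchanged, Lemma~\ref{lem:main} can replace the original correctness proof wherever that transformation is used. Unlike the original, our proof has not been checked in a proof assistant.

The argument relies on derivations being finite, so it does not cover the parity version~\cite{Parys21} as it stands. It would be interesting to know whether explicit substitutions can be removed from that proof in a similar way.

\end{document}
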